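\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\n}[1]{\|{#1}\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}

\title[A short proof of unbounded expansion]{A short proof of unbounded expansion for polynomials and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $d,s \in \mathbb{N}$, a theorem of Mudgal splits any finite set of rationals into two parts. One has small $s$-fold multiplicative energy. On the other, non-constant polynomials of degree at most $d$ have small additive energy and, if they do not vanish at the origin, small multiplicative energy. The saving in each exponent is $\gg_d \log s/\log\log s$. We give a short, self-contained proof which uses no inverse theorem and no sumset inequality. The decomposition is the minimiser of an explicit function, and the tools are orthogonality, H\"{o}lder's inequality and Stirling's formula.
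\end{abstract}

\maketitle

\section{Introduction}

The sum-product problem asks how much additive and multiplicative structure a finite set can carry at once. For $s \in \mathbb{N}$ and a finite set $A \subseteq \mathbb{Q}$, let
\[ sA = \{a_1 + \dots + a_s \ | \ a_i \in A\} \ \ \text{and} \ \ A^{(s)} = \{a_1 \cdots a_s \ | \ a_i \in A\}. \]
Erd\H{o}s and Szemer\'{e}di \cite{ES} conjectured that $|sA| + |A^{(s)}| \gg_{s,\varepsilon} |A|^{s-\varepsilon}$ for sets of integers. Bourgain--Chang \cite{BC} obtained the first exponent which tends to infinity with $s$, and P\'{a}lv\"{o}lgyi--Zhelezov \cite{PZ} raised it to the order of $\log s/\log\log s$. Hanson, Roche-Newton and Zhelezov \cite{HRZ} proved unbounded growth with a product set of a shift of $A$ in place of $sA$.

Balog--Wooley \cite{BW} proposed a stronger formulation, in which $A$ is split into two sets of small energy. For $\vec{\varphi} = (\varphi_1, \dots, \varphi_{2s}) \in (\mathbb{Q}[x])^{2s}$, let $E_{s,\vec{\varphi}}(A)$ and $M_{s,\vec{\varphi}}(A)$ count the solutions $(a_1, \dots, a_{2s}) \in A^{2s}$ of
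\[ \sum_{i=1}^{s} \varphi_i(a_i) = \sum_{i=s+1}^{2s} \varphi_i(a_i) \ \ \text{and} \ \ \prod_{i=1}^{s} \varphi_i(a_i) = \prod_{i=s+1}^{2s} \varphi_i(a_i) \]
respectively. Let $M^*_{s,\vec{\varphi}}(A)$ count the solutions of the second equation in which the products are non-zero, and write $M_s(A)$ for $M_{s,\vec{\varphi}}(A)$ when every $\varphi_i(x) = x$. Decompositions with unbounded savings were found by Mudgal \cite{Mu21} and improved by Shkredov \cite{Shk}. Our subject is their later extension to polynomials, due to Mudgal \cite[Theorem 1.2]{Mu23}.

\begin{theorem} \label{main}
Let $d \geq 1$ and $s \geq 2$ be integers. There is some $\eta_s \gg \log s/\log(2d \log s)$ with the following property. Every finite set $A \subseteq \mathbb{Q}$ has a partition $A = B \cup C$ such that all $\vec{\varphi} \in (\mathbb{Q}[x])^{2s}$ with $1 \leq \deg \varphi_1, \dots, \deg \varphi_{2s} \leq d$ satisfy
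\begin{equation} \label{m1}
E_{s,\vec{\varphi}}(B) \ll_{s,d} |B|^{2s-\eta_s} \ \ \text{and} \ \ M_s(C) \ll_{s,d} |C|^{2s-\eta_s},
\end{equation}
and all those which also have $\varphi_1(0) \cdots \varphi_{2s}(0) \neq 0$ satisfy
\begin{equation} \label{m2}
M^*_{s,\vec{\varphi}}(B) \ll_{s,d} |B|^{2s-\eta_s}.
\end{equation}
If one $\vec{\varphi}$ of the latter kind is prescribed, then the partition can be chosen so that, in addition,
\begin{equation} \label{m3}
M_{s,\vec{\varphi}}(B) \ll_{s,d} |B|^{2s-\eta_s}.
\end{equation}
\end{theorem}

In particular, $\eta_s \gg_d \log s/\log\log s$ for $s \geq 3$.

The distinction between \eqref{m2} and \eqref{m3} is necessary. The statement in \cite{Mu23} asks for \eqref{m3} for all $\vec{\varphi}$ at once, whereas the proof there puts the zeros of the $\varphi_i$ into $C$, so that its partition depends on $\vec{\varphi}$. No proof can avoid this once $\eta_s > 2$. Indeed, if $A = \{2, 4, \dots, 2^N\}$, then $M_s(C) \geq |C|^{2s}/(sN)$, and so \eqref{m1} forces $|B| \geq N/2$ for large $N$. Taking every $\varphi_i(x) = x - b$ with $b \in B$ then gives $M_{s,\vec{\varphi}}(B) \geq |B|^{2s-2}$. Theorem \ref{main} covers both ways of reading the statement: either the partition depends on $\vec{\varphi}$, or vanishing products are not counted.

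One of $B$ and $C$ contains at least half of $A$, so the Cauchy--Schwarz inequality yields the expansion estimates of \cite[Corollary 1.3]{Mu23}.

\begin{Corollary}
Let $A \subseteq \mathbb{Q}$ be finite, and let $\varphi_1, \dots, \varphi_s \in \mathbb{Q}[x]$ be non-constant and of degree at most $d$. Then
\[ |A^{(s)}| + |\varphi_1(A) + \dots + \varphi_s(A)| \gg_{s,d} |A|^{\eta_s}. \]
If no $\varphi_i$ vanishes at $0$, the same bound holds for $|A^{(s)}| + |\varphi_1(A) \cdots \varphi_s(A)|$.
\end{Corollary}

The only previous proof of Theorem \ref{main} that we know is the one in \cite{Mu23}. It first passes from large energy to small product sets, by a many-fold Balog--Szemer\'{e}di--Gowers theorem drawn from \cite{Mu21}. A sumset inequality of Matolcsi--Ruzsa--Shakan--Zhelezov \cite{MRSZ} and a lemma on trees \cite{PZ, Gr} then provide a large subset of small query complexity. Such subsets are removed one after another, and each is handled by a $p$-adic argument originating with Chang \cite{Ch}. Green--Manners--Tao \cite{GMT} have since given an entropy proof of the passage from small doubling to small query complexity. There is also a route to unbounded expansion over $\mathbb{R}$, with a smaller exponent, through the subspace theorem and the weak polynomial Freiman--Ruzsa theorem; see \cite{Mu24, GGMT} and \cite[\S1]{Mu26}.

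We keep Chang's argument, which we prove in full, and dispense with the other steps. No product set is estimated and there is no iteration. When $0 \notin A$, our partition is the one which minimises
\[ 2|B|^{1-\eta_s/2s} + M_s(C)^{1/2s}. \]
Minimality gives the bound for $C$ immediately, and it shows that \emph{every} subset of $B$ has large multiplicative energy.

The paper is arranged as follows. In \S2 we express energies as norms. In \S3 we bound $E_{q,\vec{\varphi}}$, and a related multiplicative quantity, directly in terms of the size of the largest binary subset. In \S4 we give a duality lemma which allows us to pass from that multiplicative quantity to $M^*_{q,\vec{\varphi}}$. In \S5 we show that binary sets have small multiplicative energy, so that $B$ has no large binary subset. These facts are combined in \S6. The new points are the choice of partition, Lemmata \ref{tree} and \ref{dual}, and the use of an energy bound for binary sets in place of inverse theorems. Borrowed arguments are credited where they occur.

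\textbf{Notation.} Subscripts on $\ll$ and $\gg$ list the parameters on which the implied constant may depend. Logarithms have base $2$. We write $\mathbb{Q}^{\times}$ for the multiplicative group of non-zero rationals, $\nu_p$ for the $p$-adic valuation on it, and $\mathcal{Z}_{\varphi}$ for the set of zeros of a polynomial $\varphi$.

\section{Properties of energies}

Let $V$ be a finite set, let $\gamma$ map $V$ to a discrete abelian group $G$, and let $k \in \mathbb{N}$. Define $\n{V}_{k,\gamma} \geq 0$ by letting $\n{V}_{k,\gamma}^{2k}$ be the number of solutions in $V^{2k}$ of
\begin{equation} \label{eq}
\gamma(a_1) + \dots + \gamma(a_k) = \gamma(a_{k+1}) + \dots + \gamma(a_{2k}).
\end{equation}
Give the dual group $\widehat{G}$ its Haar probability measure. By orthogonality, $\n{V}_{k,\gamma}$ is the $L^{2k}(\widehat{G})$ norm of
\[ f_{V,\gamma}(\chi) = \sum_{a \in V} \chi(\gamma(a)). \]
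The triangle inequality and the bound $|f_{V,\gamma}| \leq |V|$ therefore give
\begin{equation} \label{tri}
\n{V \cup W}_{k,\gamma} \leq \n{V}_{k,\gamma} + \n{W}_{k,\gamma} \ \ \text{and} \ \ \n{V}_{k,\gamma} \leq |V|
\end{equation}
for disjoint $V, W$, as well as
\begin{equation} \label{drop}
\n{V}_{s,\gamma}^{2s} \leq |V|^{2s-2q} \n{V}_{q,\gamma}^{2q} \ \ \ (1 \leq q \leq s).
\end{equation}
For maps $\gamma_i : V_i \to G$, orthogonality and H\"{o}lder's inequality give
\begin{equation} \label{hol}
\Big| \Big\{ \vec{a} \in V_1 \times \dots \times V_{2k} \ \Big| \ \sum_{i \leq k} \gamma_i(a_i) = \sum_{i > k} \gamma_i(a_i) \Big\} \Big| \leq \prod_{i=1}^{2k} \n{V_i}_{k,\gamma_i}.
\end{equation}

We write $\iota$ for the identity map of $\mathbb{Q}^{\times}$, so that $M_k(V) = \n{V}_{k,\iota}^{2k}$ when $0 \notin V$. For $\varphi \in \mathbb{Q}[x]$, we denote the map $a \mapsto \varphi(a)$ by $\varphi^{+}$ when it goes from $\mathbb{Q}$ to the additive group $\mathbb{Q}$, and by $\varphi^{\times}$ when it goes from $\mathbb{Q} \setminus \mathcal{Z}_{\varphi}$ to $\mathbb{Q}^{\times}$. A pair $(\gamma, \gamma')$ is regarded as a map into the product group, so that \eqref{eq} becomes a system of two equations.

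\section{Chang's lemma and binary sets}

Throughout this section we fix $d, q \in \mathbb{N}$ and put
\begin{equation} \label{QK}
Q = 6d^2q^2 \ \ \text{and} \ \ K = \lceil \log (Q+1) \rceil.
\end{equation}
Call a map $\gamma$ on a finite set $V \subseteq \mathbb{Q}^{\times}$ \emph{admissible} if, for some $\varphi \in \mathbb{Q}[x]$ with $1 \leq \deg \varphi \leq d$, either
\begin{enumerate}
\item[(i)] $\gamma = \varphi^{+}$, or
\item[(ii)] $\gamma = (\iota, \varphi^{\times})$ and $\varphi$ has no zero in $V \cup \{0\}$.
\end{enumerate}
Admissibility passes to subsets. In the two proofs below we abbreviate $\n{\cdot}_{q,\gamma}$ to $\n{\cdot}$.

Our first lemma is Chang's inequality \cite{Ch}, as extended to shifted products in \cite{HRZ} and to polynomials in \cite[Lemmata 4.1 and 5.2]{Mu23}. The proof is in substance theirs, with the two cases treated together.

\begin{lemma} \label{chang}
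Let $\gamma$ be admissible on $V$, let $p$ be a prime, and let $V_1, \dots, V_r$ be the fibres of $\nu_p$ on $V$. Then
\[ \n{V}_{q,\gamma}^2 \leq Q \sum_{i=1}^{r} \n{V_i}_{q,\gamma}^2. \]
\end{lemma}

\begin{proof}
Write $\varphi(x) = \sum_{j \in I} \beta_j x^j$ with every $\beta_j \neq 0$. In case (i) the constant term cancels from \eqref{eq}, so we may suppose that $0 \notin I$. In case (ii) we have $|I| \geq 2$. Put $\ell_j(n) = \nu_p(\beta_j) + jn$, so that $\nu_p(\beta_j a^j) = \ell_j(\nu_p(a))$. There are at most $d(d+1)/2$ real numbers at which two of the $\ell_j$ agree. These points and the complementary open intervals divide $\mathbb{R}$ into at most $d^2+d+1 \leq 3d^2$ cells. Let $W$ consist of those $a \in V$ for which $\nu_p(a)$ lies in a given cell.

We claim that in every solution $\vec{a} \in W^{2q}$ of \eqref{eq}, two of the $a_i$ have the same valuation. Suppose not. Then the cell is an open interval, on which the $\ell_j$ keep a fixed strict order. Let $\ell_j$ be the lowest.

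In case (i), the valuations $\nu_p(\varphi(a_i)) = \ell_j(\nu_p(a_i))$ are distinct, since $j \neq 0$. Hence no signed sum of the $\varphi(a_i)$ vanishes, contrary to \eqref{eq}.

In case (ii), let $\ell_k$ be the second lowest. For $a \in W$ we may write
\[ \varphi(a) = \beta_j a^j (1 + u(a)), \ \ \text{where} \ \ \nu_p(u(a)) = (\ell_k - \ell_j)(\nu_p(a)) > 0. \]
Since $a_1 \cdots a_q = a_{q+1} \cdots a_{2q}$, the equation involving $\varphi$ reduces to
\[ \prod_{i \leq q} (1 + u(a_i)) = \prod_{i > q} (1 + u(a_i)). \]
As $k \neq j$, the valuations of the $u(a_i)$ are distinct positive integers. If $m$ is the least of them, then exactly one side is congruent to $1$ modulo $p^{m+1}$. This contradiction proves the claim.

Sum over the positions of the two variables and over their common fibre. By \eqref{hol}, we obtain
\[ \n{W}^{2q} \leq \binom{2q}{2} \sum_{V_i \subseteq W} \n{V_i}^2 \n{W}^{2q-2}, \]
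and so $\n{W}^2 \leq 2q^2 \sum_{V_i \subseteq W} \n{V_i}^2$. Finally, \eqref{tri} and the Cauchy--Schwarz inequality give $\n{V}^2 \leq 3d^2 \sum_W \n{W}^2$, the sum being over the cells.
\end{proof}

Call a finite set $V \subseteq \mathbb{Q}^{\times}$ \emph{binary} if it is a singleton, or if some $\nu_p$ takes exactly two values on $V$ and both fibres are binary. This is a multiplicative form of the subsets of quasicubes in \cite{MRSZ, PZ, Gr}. Let $b(V)$ be the largest size of a binary subset of $V$, with $b(\emptyset) = 0$. If $V_1, V_2$ are two different fibres of some $\nu_p$ on $V$, then the definition gives
\begin{equation} \label{add}
b(V) \geq b(V_1) + b(V_2).
\end{equation}
In \cite{PZ, Gr}, this inequality drives an induction on trees which finds a large subset of small query complexity. We instead run the induction on the energy of the whole set.

\begin{lemma} \label{tree}
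If $\gamma$ is admissible on $V$, then $\n{V}_{q,\gamma}^2 \leq 2\, b(V)^K |V|$.
\end{lemma}

\begin{proof}
We induct on $|V|$. If $|V| \leq 2$, the bound follows from $\n{V} \leq |V|$. Otherwise some $\nu_p$ is non-constant on $V$, because the valuations determine a rational up to sign. Order its non-empty fibres $V_1, \dots, V_r$ so that the numbers $b_i = b(V_i)$ are non-increasing, and let $V' = V \setminus V_1$. The inductive hypothesis, together with Lemma \ref{chang} applied to $V'$, gives
\[ \n{V_1}^2 \leq 2 b_1^K |V_1| \ \ \text{and} \ \ \n{V'}^2 \leq 2Q b_2^K |V'|. \]
By \eqref{tri} and the Cauchy--Schwarz inequality, $\n{V}^2 \leq 2(b_1^K + Q b_2^K)|V|$. Since $b_1 \geq b_2$, the binomial theorem and \eqref{add} show that
\[ b_1^K + Q b_2^K \leq b_1^K + (2^K - 1) b_2^K \leq (b_1 + b_2)^K \leq b(V)^K. \qedhere \]
\end{proof}

\section{A duality argument for multiplicative equations}

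Lemma \ref{tree} controls the pair $(\iota, \varphi^{\times})$, while \eqref{m2} concerns $\varphi^{\times}$ alone. In \cite[\S5]{Mu23}, the extra equation is removed at the cost of a factor $|V^{(q)}/V^{(q)}|$, which an inverse theorem must then control. With the next lemma, lower bounds for the multiplicative energies of subsets will be enough.

\begin{lemma} \label{dual}
Let $\gamma, \gamma'$ map a finite set $X$ to abelian groups, let $q \in \mathbb{N}$ and let $\delta > 0$. Then some $V \subseteq X$ satisfies
\[ \n{X}_{q,\gamma'} \leq \delta |X| + |V| \ \ \text{and} \ \ \delta \n{V}_{q,\gamma} \leq \n{V}_{q,(\gamma,\gamma')}. \]
\end{lemma}

\begin{proof}
For a non-empty set $Y \subseteq X$ and $\lambda \in \{\gamma, \gamma'\}$, write $f = f_{Y,\lambda}$ and define
\[ F = \frac{f^{q-1} \overline{f}^{\,q}}{\n{Y}_{q,\lambda}^{2q-1}} \ \ \text{and} \ \ w(a) = \int \chi(\lambda(a)) F(\chi) \, d\chi \ \ \ (a \in Y). \]
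The function $F$ has norm $1$ in $L^{2q/(2q-1)}$, so $|w(a)| \leq 1$. By orthogonality, $\n{Y}_{q,\lambda}^{2q-1} w(a)$ is the number of solutions counted by $\n{Y}_{q,\lambda}^{2q}$ which have $a_1 = a$. Thus
\begin{equation} \label{w}
0 \leq w(a) \leq 1 \ \ \text{and} \ \ \sum_{a \in Y} w(a) = \n{Y}_{q,\lambda}.
\end{equation}

We may suppose that $X$ is non-empty. Let $F', w'$ be the functions attached to $(X, \gamma')$, and put $V = \{a \in X \ | \ w'(a) \geq \delta\}$. The first inequality follows from \eqref{w}. The second is trivial if $V$ is empty. Otherwise, let $F, w$ be attached to $(V, \gamma)$. Then
\[ \delta \n{V}_{q,\gamma} \leq \sum_{a \in V} w(a) w'(a) = \iint f_{V,(\gamma,\gamma')}(\chi, \chi') F(\chi) F'(\chi') \, d\chi \, d\chi'. \]
The function $F(\chi)F'(\chi')$ again has norm $1$ in $L^{2q/(2q-1)}$, so H\"{o}lder's inequality bounds the right hand side by $\n{V}_{q,(\gamma,\gamma')}$.
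\end{proof}

\section{Multiplicative energy of binary sets}

The factor $\log s$ in Theorem \ref{main} comes from the following estimate. The induction in its proof was used for subsets of $\{0,1\}^n$ by Kane--Tao \cite{KT} and by de Dios Pont--Greenfeld--Ivanisvili--Madrid \cite{DGIM}. The sharp exponent in that setting rests on a delicate inequality for binomial sums, proved in general by Kova\v{c} \cite{Ko}. We need only the order of magnitude of the saving, and for this a termwise bound suffices.

\begin{lemma} \label{bin}
There is an absolute constant $s_0$ such that, for $s \geq s_0$ and $\kappa = (\log s)/4$, every binary set $V$ satisfies $M_s(V) \leq |V|^{2s-\kappa}$.
\end{lemma}

\begin{proof}
We first check that, for large $s$,
\begin{equation} \label{term}
\binom{s}{j} \big( t^j (1-t)^{s-j} \big)^{1-\kappa/s} \leq 1 \ \ \ (0 \leq j \leq s, \ 0 < t < 1).
\end{equation}
This is clear for $j \in \{0,s\}$, so by symmetry we may take $1 \leq j \leq s/2$. Let $h(x) = -x \log x - (1-x)\log(1-x)$. The maximum of $t^j(1-t)^{s-j}$ is $2^{-s h(j/s)}$. Stirling's formula $n! = \sqrt{2\pi n}\,(n/e)^n e^{\theta_n}$, in which $\theta_n$ is positive and decreasing, gives
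\[ \binom{s}{j} \leq \Big( \frac{s}{2\pi j(s-j)} \Big)^{1/2} 2^{s h(j/s)} \leq (\pi j)^{-1/2} 2^{s h(j/s)}. \]
Hence the left hand side of \eqref{term} is at most $(\pi j)^{-1/2} s^{h(j/s)/4}$. For $j \geq \sqrt{s}$ this is at most $1$, because $h \leq 1$. For $j < \sqrt{s}$ it is at most $\pi^{-1/2} s^{h(1/\sqrt{s})/4}$, which tends to $\pi^{-1/2} < 1$ as $s \to \infty$. This proves \eqref{term}.

We now induct on $|V|$, the case of a singleton being trivial. Let $V_1, V_2$ be the two binary fibres of a suitable $\nu_p$, and put $t = |V_1|/|V|$. If $a_1 \cdots a_s = a_{s+1} \cdots a_{2s}$, then applying $\nu_p$ shows that both sides have the same number $j$ of factors from $V_1$. By \eqref{hol}, the inductive hypothesis and \eqref{term}, in that order,
\begin{align*}
M_s(V) & \leq \sum_{j=0}^{s} \binom{s}{j}^2 M_s(V_1)^{j/s} M_s(V_2)^{(s-j)/s} \\
& \leq |V|^{2s-\kappa} \sum_{j=0}^{s} \binom{s}{j}^2 \big( t^j (1-t)^{s-j} \big)^{2-\kappa/s} \\
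& \leq |V|^{2s-\kappa} \sum_{j=0}^{s} \binom{s}{j} t^j (1-t)^{s-j} = |V|^{2s-\kappa}. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

If $s < s_0$, we may take $\eta_s = 1$, $B = A \cap \{0\}$ and $C = A \setminus \{0\}$. Suppose then that $s \geq s_0$. Let $q = \lceil \log s \rceil \leq s$, take $K$ from \eqref{QK} and $\kappa$ from Lemma \ref{bin}, and put
\[ \eta = \eta_s = \frac{\kappa}{2K} = \frac{\log s}{8K} \ \ \text{and} \ \ \alpha = 1 - \frac{\eta}{2s}. \]
Then $\eta \gg \log s/\log(2d\log s)$, while $\eta \leq q/8$ and $1/2 \leq \alpha < 1$.

Choose a partition $A \setminus \{0\} = B_0 \cup C$, with empty parts allowed, which minimises
\[ 2|B_0|^{\alpha} + \n{C}_{s,\iota}. \]
Put $B = A \setminus C$ and $N = |B_0|$. Comparison with the partition whose second part is empty gives
\begin{equation} \label{C}
\n{C}_{s,\iota} \leq 2(N + |C|)^{\alpha} - 2N^{\alpha} \leq 2|C|^{\alpha}.
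\end{equation}
Thus $M_s(C) \leq 4^s |C|^{2s-\eta}$, as required.

The bounds for $B$ are trivial if $N = 0$, so let $N \geq 1$. Moving a subset $V$ of $B_0$ into $C$ cannot lower the minimised quantity. By \eqref{tri} and the concavity of $x^{\alpha}$, it follows that
\[ \n{V}_{s,\iota} \geq \n{C \cup V}_{s,\iota} - \n{C}_{s,\iota} \geq 2N^{\alpha} - 2(N - |V|)^{\alpha} \geq 2\alpha N^{\alpha-1} |V|. \]
Since $2\alpha \geq 1$, we conclude that
\begin{equation} \label{her}
M_s(V) \geq N^{-\eta} |V|^{2s} \ \ \text{for every} \ V \subseteq B_0.
\end{equation}

Put $\delta = N^{-\eta/2q} \leq 1$. We draw two consequences from \eqref{her}. First, by \eqref{drop},
\begin{equation} \label{low}
\n{V}_{q,\iota} \geq \delta |V| \ \ \text{for every} \ V \subseteq B_0.
\end{equation}
Secondly, applying \eqref{her} and Lemma \ref{bin} to a largest binary subset of $B_0$ gives $b(B_0)^{\kappa} \leq N^{\eta}$. Hence $b(B_0)^K \leq N^{1/2} \leq \delta^5 N$, where the last step uses $\eta \leq q/8$. Lemma \ref{tree} now shows that
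\begin{equation} \label{up}
\n{V}_{q,\gamma}^2 \leq 2\delta^5 N |V| \ \ \text{whenever} \ \gamma \ \text{is admissible on} \ V \subseteq B_0.
\end{equation}

Let $\varphi \in \mathbb{Q}[x]$ satisfy $1 \leq \deg \varphi \leq d$. Taking $V = B_0$ and $\gamma = \varphi^+$ in \eqref{up}, we get
\begin{equation} \label{plus}
\n{B_0}_{q,\varphi^+} \leq 3\delta N.
\end{equation}
If $\varphi(0) \neq 0$, apply Lemma \ref{dual} with $X = B_0 \setminus \mathcal{Z}_{\varphi}$, $\gamma = \iota$ and $\gamma' = \varphi^{\times}$. By \eqref{low} and \eqref{up}, the resulting set $V$ satisfies
\[ \delta^4 |V|^2 \leq \delta^2 \n{V}_{q,\iota}^2 \leq \n{V}_{q,(\iota,\varphi^{\times})}^2 \leq 2\delta^5 N |V|. \]
Therefore $|V| \leq 2\delta N$, and
\begin{equation} \label{times}
\n{B_0 \setminus \mathcal{Z}_{\varphi}}_{q,\varphi^{\times}} \leq \delta N + |V| \leq 3\delta N.
\end{equation}

By \eqref{drop}, the left hand sides of \eqref{plus} and \eqref{times}, with $s$ in place of $q$, are at most
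\[ \big( N^{2s-2q} (3\delta N)^{2q} \big)^{1/2s} \leq 3N^{\alpha}. \]
Passing from $B_0$ to $B$ adds at most the element $0$, so by \eqref{tri} it increases each by at most $1$. Hence $\n{B}_{s,\varphi^+} \leq 4|B|^{\alpha}$, and $\n{B \setminus \mathcal{Z}_{\varphi}}_{s,\varphi^{\times}} \leq 4|B|^{\alpha}$ when $\varphi(0) \neq 0$. Under the respective hypotheses on $\vec{\varphi}$, inequality \eqref{hol} now gives
\[ E_{s,\vec{\varphi}}(B) \leq \prod_{i=1}^{2s} \n{B}_{s,\varphi_i^+} \leq 16^s |B|^{2s-\eta} \]
and
\[ M^*_{s,\vec{\varphi}}(B) \leq \prod_{i=1}^{2s} \n{B \setminus \mathcal{Z}_{\varphi_i}}_{s,\varphi_i^{\times}} \leq 16^s |B|^{2s-\eta}. \]
This proves \eqref{m1} and \eqref{m2} for a partition depending only on $A$, $s$ and $d$.

Finally, suppose that some $\vec{\varphi}$ with $\varphi_1(0) \cdots \varphi_{2s}(0) \neq 0$ is prescribed. Let $Z$ be the set of zeros of $\varphi_1 \cdots \varphi_{2s}$ in $B$, so that $0 \notin Z$ and $|Z| \leq 2sd$. Put $B' = B \setminus Z$ and $C' = C \cup Z$. By \eqref{tri} and \eqref{C},
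\[ \n{C'}_{s,\iota} \leq 2|C|^{\alpha} + |Z| \ll_{s,d} |C'|^{\alpha}. \]
Each energy of $B'$ is at most the corresponding energy of $B$, and $|B| \leq (2sd+1)|B'|$ unless $B'$ is empty. So \eqref{m1} and \eqref{m2} remain true for the partition $A = B' \cup C'$. For the prescribed $\vec{\varphi}$ we have $M_{s,\vec{\varphi}}(B') = M^*_{s,\vec{\varphi}}(B')$, which gives \eqref{m3}. \qed

\end{document}
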